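\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\TI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{The Copy Complexity of Testing Unateness\\ from Quantum Examples}
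\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of testing whether $f\colon\{\pm1\}^n\to\{\pm1\}$ is \emph{unate}, that is, monotone after negating an unknown set of variables. The tester makes no queries and receives only copies of the state $2^{-n/2}\sum_x\ket{x,f(x)}$. For monotonicity, Caro-Naik-Slote (ITCS 2026) gave a tester with $\widetilde O(n^2/\eps^2)$ copies, and Naik (2026) recently proved that the right bound is $\Theta(\min\{n/\eps^3,n^{3/2}/\eps^2\})$. These testers rely on knowing the direction of every variable. With classical queries, losing this knowledge raises the complexity from $\widetilde O(\sqrt n)$ to $\widetilde\Theta(n^{2/3})$.

We show that with quantum examples it costs essentially nothing. For $2^{-n/40}\le\eps\le c$, the copy complexity of testing unateness is $\widetilde\Theta(\min\{n/\eps^3,n^{3/2}/\eps^2\})$, and our bounds agree up to a constant factor once $\eps\le\log^{-3}n$. The tester measures one copy at a time, while the lower bound allows arbitrary joint measurements. The main ingredient is a procedure which uses $\widetilde O(n)$ copies of a unate function to recover, exactly, the directions of a set of variables outside of which the Fourier spectrum has a light tail.
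\end{abstract}

\tableofcontents

\section{Introduction}

A function $f\colon\{\pm1\}^n\to\{\pm1\}$ is \emph{unate} if there is an \emph{orientation} $\sigma\in\{\pm1\}^n$ such that $f$ is non-decreasing in $x_i$ when $\sigma_i=1$ and non-increasing in $x_i$ when $\sigma_i=-1$. Monotone functions are the case $\sigma=(1,\dots,1)$. Testers for the two properties were introduced together in \cite{GGLRS00} and have been developed side by side ever since. With classical queries they are known to be separated: for constant $\eps$, monotonicity can be tested with $\widetilde O(\sqrt n)$ queries \cite{KMS18}, whereas unateness takes $\widetilde\Theta(n^{2/3})$ \cite{CWX17,CW19}. Section~\ref{sec:related} surveys this literature.

A tester which cannot choose its inputs is far weaker. From uniformly random labeled examples, even monotonicity requires $\exp(\Omega(\sqrt n))$ samples \cite{Bla24}. Caro, Naik and Slote \cite{CNS26} discovered that this barrier disappears when the examples are quantum, and proposed a general study of testing in that model. Naik \cite{Nai26} then determined the exact number of quantum examples needed for monotonicity.

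We know of no previous bounds for unateness in this model. Adapting \cite{CNS26} directly, one can estimate the total influence to within $O(\eps)$ and every degree-one Fourier coefficient to within $O(\eps/n)$, which takes $\widetilde O(n^2/\eps^2)$ copies. The faster tester of \cite{Nai26} works with long increasing paths, and one cannot form such a path without the orientation. Nor is it affordable to learn the whole orientation from the degree-one coefficients, since a variable which matters may have a coefficient of size $1/n$.

We determine the copy complexity of unateness testing, up to logarithmic factors, as a function of both $n$ and $\eps$. It turns out to be the same as that of monotonicity testing.

\subsection{Results}

The distance between two functions is the fraction of inputs on which they differ, and $f$ is \emph{$\eps$-far from unate} if it has distance at least $\eps$ from every unate function. The access model is as follows.
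\begin{itemize}
\item A \emph{quantum example}, or \emph{copy}, of $f$ is the state $\ket{\psi_f}=2^{-n/2}\sum_x\ket{x,f(x)}$.
\item An \emph{$\eps$-tester} with $t$ copies is a measurement of $\ket{\psi_f}^{\otimes t}$ which accepts each unate $f$ with probability at least $2/3$, and rejects each $f$ that is $\eps$-far from unate with probability at least $2/3$.
\item A tester is \emph{single-copy} if it measures the copies one at a time. Each measurement may depend on the earlier outcomes.
\item A \emph{Fourier sample} is a random set $S\subseteq[n]$ which equals $T$ with probability $\widehat f(T)^2$. One can be obtained from $O(1)$ copies in expectation.
\end{itemize}
We count copies only, and make no claim about running time. Our main result is the following upper bound, proved in Section~\ref{sec:tester}.

\begin{theorem}[Upper Bound]\label{thm:upper}
For all $n\ge2$ and $\eps\in(0,1/2]$, there is a single-copy $\eps$-tester for unateness which uses
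\[
O\!\left(\frac{n}{\eps^3}+n\log^9 n\right)
\]
copies.
\end{theorem}

When $\eps<n^{-1/2}$ a simpler tester does better, and it looks at nothing but the Fourier spectrum.

\begin{theorem}[Upper Bound from Fourier Samples]\label{thm:fourier}
For all $n\ge2$ and $\eps\in(0,1/2]$, there is an $\eps$-tester for unateness which uses $O(n^{3/2}/\eps^2)$ Fourier samples and no other access to $f$.
\end{theorem}

In Section~\ref{sec:lower} we show that the better of these two testers is nearly optimal, even among testers that make entangled measurements.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $c>0$ such that for all large $n$ and all $2^{-n/40}\le\eps\le c$, distinguishing monotone functions from functions that are $\eps$-far from unate requires
\[
\Omega\!\left(\min\left\{\frac{n}{\eps^3},\frac{n^{3/2}}{\eps^2}\right\}\right)
\]
copies.
\end{theorem}

Theorem~\ref{thm:lower} applies to monotonicity testing as well. For that problem the same bound was proved in \cite{Nai26} when $\eps\ge2^{-\sqrt n/200}$, and we extend it to exponentially small $\eps$. Together the three theorems give the following.

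\begin{corollary}[Copy Complexity of Unateness]
For large $n$ and $2^{-n/40}\le\eps\le c$, the copy complexity of $\eps$-testing unateness is $\widetilde\Theta(\min\{n/\eps^3,n^{3/2}/\eps^2\})$, where $\widetilde\Theta$ hides powers of $\log n$. If also $\eps\le\log^{-3}n$, then it is $\Theta(\min\{n/\eps^3,n^{3/2}/\eps^2\})$.
\end{corollary}

\subsection{Proof Overviews}

In this overview $\eps$ is a constant unless stated otherwise.

\subsubsection{The Upper Bound}

A function is unate exactly when $\Inf_i^2=\widehat f(i)^2$ for every $i$, where $\Inf_i$ is the influence of $x_i$. Both sides can be seen in Fourier samples. The left side is the probability that two independent samples both contain $i$, and the right side is the probability that a sample equals $\{i\}$. A weighted sum of the differences therefore tests any set $U$ of variables with no knowledge of their orientation. Its cost is about $n+\E|S\cap U|^2$. Taking $U=[n]$ gives Theorem~\ref{thm:fourier}, but it cannot give Theorem~\ref{thm:upper}, since the majority function has $\E|S|^2=\Theta(n^{3/2})$.

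A test based on long paths is insensitive to this heavy tail, but it needs the orientation of the variables along which it walks. So we look for a partition $[n]=K\cup U$ in which the orientation on $K$ is known and $\E|S\cap U|^2=\widetilde O(n)$. The signs on $K$ must be exactly right, since a single wrong sign could make a unate function fail the path test.

Such a partition can be found because \emph{a heavy Fourier tail gives away the orientation}. Measure every qubit of the phase state of $f$ in the Pauli $Y$ basis, obtaining $y\in\{\pm1\}^n$. For unate $f$ we show that
\[
\E[y_iy_j]=\sigma_i\sigma_j\,G_{ij},\qquad\text{where } G_{ij}=4\,\Prb[i,j\in S]\quad(i\ne j).
\]
View $G$ as a weighted graph. If $\E|S\cap U|^2$ is much larger than $n$, then $G$ has large average degree on $U$, and the covariance of $y$ is a signed copy of $G$ which is visible with $\widetilde O(n)$ samples.

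The covariance reveals only relative signs, and $G$ may have many nearly disconnected parts. To fix the absolute signs we start from the empirical vector of degree-one coefficients, which may be almost entirely noise. We apply $\log n$ steps of the signed random walk on $G$ to this vector, estimating each step from fresh samples. The $i$th coordinate of the result has expectation $\sigma_i$ times a nonnegative number, and we bound the variance of every coordinate separately. Hence each large coordinate has the correct sign. Removing these coordinates halves our bound on the total weight of $G$, and we repeat.

\subsubsection{The Lower Bound}

We use Talagrand's random DNFs \cite{Tal96} to cut a band of $k+1$ middle layers into many mutually incomparable cells. As in \cite{Bla24}, a thin band allows wide terms, of width $\Theta(n/k)$, and so the cells have measure $2^{-\Omega(n/k)}$. A cell receives a random dictator $x_s$ in the monotone case, and a randomly signed dictator $\pm x_s$ in the far case. The two choices have equal second moments, and their means differ by only $O(k/n)$ inside the band. By a quantum form of the birthday paradox, nothing beyond these two moments matters. We make this precise with the coherent-state Poissonization of \cite{Nai26}.

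\subsection{Discussion and Open Questions}

For $\eps>\log^{-3}n$ a polylogarithmic gap remains between our bounds. It comes from the procedure that learns signs, and we have not tried to optimize the exponent. The tester of Theorem~\ref{thm:upper} uses several kinds of measurement, and we do not know whether this is necessary.

\begin{question}
For constant $\eps$, can unateness be tested with $O(n)$ copies? Are $\Omega(n^{3/2})$ samples necessary for a tester which sees only Fourier samples?
\end{question}

\subsection{Related Work}\label{sec:related}

\paragraph{Testing unateness with queries:} The first tester, with $O(n^{3/2}/\eps)$ queries, is due to \cite{GGLRS00}. After several improvements, including \cite{KS16}, the complexity for constant $\eps$ was found to be $\widetilde\Theta(n^{2/3})$ \cite{CWX17,CW19}.

\paragraph{Testing from classical examples:} Black \cite{Bla24} proved that testing monotonicity takes $\exp(\Omega(\min\{\sqrt n/\eps,n\}))$ uniform examples. Our cells are those of that construction. Talagrand's DNFs were brought into monotonicity testing by \cite{BB16}, who placed dictators and anti-dictators inside them; see also \cite{CWX17}.

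\paragraph{Testing from quantum examples:} Quantum examples were introduced in \cite{BJ99}, and were used to test juntas in \cite{AS07}. The model was studied systematically in \cite{CNS26}, whose monotonicity tester compares the total influence with $\sum_i\widehat f(i)$. The closest work to ours is \cite{Nai26}, and we use two ideas from it. The first is to express the rejection probability of the path tester of \cite{KMS18} through an observable. We need a version that walks on a subset of the variables, which we prove in Section~\ref{sec:path}. The second is the plan of the lower bound: dictators in a band inside incomparable cells, analyzed by Poissonization. The spectral test and the sign-learning procedure are, as far as we know, new. The latter is a power iteration with fresh samples, in the spirit of \cite{HP14}.

\paragraph{Testing with quantum queries:} With coherent oracle access, which is stronger than the access considered here, monotonicity can be tested with $\widetilde O(n^{1/4}/\sqrt\eps)$ queries \cite{BB15}.

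\section{Preliminaries on Unateness and Quantum Examples}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$ and $L=\lceil\log_2n\rceil$. The letter $S$ always denotes a Fourier sample of $f$. See \cite{OD14} for the standard Fourier identities used below.

Let $\partial_if(x)=\frac12\big(f(x^{i\to1})-f(x^{i\to-1})\big)$ and $I_i^{\pm}=\Prb_x[\partial_if(x)=\pm1]$. Then
\[
\Inf_i=I_i^++I_i^-=\Prb[i\in S],\qquad \widehat f(i)=I_i^+-I_i^-,\qquad \TI=\sum_i\Inf_i=\E|S|.
\]
Put $\nu_i=\min\{I_i^+,I_i^-\}$ and $\nu(U)=\sum_{i\in U}\nu_i$. If $f$ is unate with orientation $\sigma$, then $\nu_i=0$ and $\widehat f(i)=\sigma_i\Inf_i$ for all $i$. In that case Parseval's identity gives $\TI\le\sqrt n$.

An edge of the cube in direction $i$ \emph{violates} the sign $\tau_i$ if $\tau_i\,\partial_if=-1$ on it.

\begin{definition}[Robust edge sets]
A set of edges is \emph{$\eta$-robust} if the following holds for every way of assigning each edge to one of its two endpoints: $\E_z\sqrt{\deg(z)}\ge\eta$, where $z\in\{\pm1\}^n$ is uniform and $\deg(z)$ is the number of edges assigned to $z$.
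\end{definition}

We use the directed Talagrand inequality of \cite{KMS18} in the sharp form of \cite{PRW22}.

\begin{theorem}[{\cite[Theorem 2.9]{PRW22}}]\label{thm:iso}
There is a constant $\kappa\in(0,1]$ such that if $f$ is $\eps$-far from monotone, then the set of edges on which $f$ decreases is $\kappa\eps$-robust.
\end{theorem}

\begin{claim}\label{clm:split}
Let $f$ be $\eps$-far from unate, let $K\subseteq[n]$ and $\tau\in\{\pm1\}^K$, and put $U=[n]\setminus K$. Then either $\nu(U)\ge\kappa\eps$, or the set of edges with direction in $K$ that violate $\tau$ is $(\kappa\eps/2)$-robust.
\end{claim}

\begin{proof}
Extend $\tau$ to $U$ so that exactly $\nu_i2^{n-1}$ edges violate $\tau_i$ for each $i\in U$. Take any assignment of the violating edges with direction in $K$, and assign those with direction in $U$ arbitrarily. After negating the variables with $\tau_i=-1$, the function is $\eps$-far from monotone. So Theorem~\ref{thm:iso} gives
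\[
\kappa\eps\le\E\sqrt{\deg_K+\deg_U}\le\E\sqrt{\deg_K}+\E\deg_U=\E\sqrt{\deg_K}+\nu(U)/2,
\]
where we used that $\deg_U$ is an integer.
\end{proof}

Measuring a copy in the computational basis gives a uniform labeled example $(x,f(x))$. With $\ket\pm=(\ket1\pm\ket{{-1}})/\sqrt2$, the label register of $\ket{x,f(x)}$ is $(\ket++f(x)\ket-)/\sqrt2$. Measuring it in the basis $\ket\pm$ therefore yields, with probability $1/2$, the \emph{phase state}
\[
\ket{\phi_f}=2^{-n/2}\sum_xf(x)\ket x,
\]
and we can tell when this happens. We count phase states as copies. This changes the total by a constant factor and adds at most $0.01$ to the error probability. Measuring $\ket{\phi_f}$ in the Hadamard basis gives a Fourier sample.

Finally, we record a consequence of Bernstein's inequality.

\begin{fact}\label{fact:est}
Let $X\in[0,M]$ have mean $\mu$, and let $a>0$ and $\gamma,\beta\in(0,1)$. The average of $O(M\log(2/\beta)/(\gamma^2a))$ independent samples is within $\gamma(\mu+a)$ of $\mu$ with probability at least $1-\beta$. In particular, $O(M/a)$ samples distinguish $\mu\le a$ from $\mu\ge2a$ with error probability at most $0.01$.
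\end{fact}

\section{The Testers}\label{sec:tester}

Both testers are assembled from the next three lemmas. All of the procedures are single-copy.

\subsection{The Three Subroutines}

\begin{lemma}[Learning Signs]\label{lem:signs}
There is a procedure which uses $O(nL^6)$ copies of any $f$ and outputs a set $K\subseteq[n]$ and signs $\tau\in\{\pm1\}^K$. If $f$ is unate with orientation $\sigma$, then with probability at least $0.99$ we have $\tau=\sigma|_K$, and the set $U=[n]\setminus K$ satisfies $\E|S\cap U|^2\le12L^3n$.
\end{lemma}

\begin{lemma}[Spectral Test]\label{lem:spectral}
Given $U\subseteq[n]$, $M\ge n$ and $\eta\in(0,1]$, there is a test which uses $O(M/\eta^2+nL/\eta)$ Fourier samples. Provided that $\E|S\cap U|^2\le M$, it accepts with probability at least $0.99$ if $\nu(U)=0$, and rejects with probability at least $0.99$ if $\nu(U)\ge\eta$.
\end{lemma}

\begin{lemma}[Path Test]\label{lem:path}
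Given $K\subseteq[n]$, $\tau\in\{\pm1\}^K$ and $\eta\in(0,1]$, let $\mathcal E$ be the set of edges with direction in $K$ that violate $\tau$. There is a test which uses $O(n/\eta^3)$ copies. It accepts with probability at least $0.99$ if $\mathcal E$ is empty, and rejects with probability at least $0.99$ if $\mathcal E$ is $\eta$-robust and $\TI\le2\sqrt n$.
\end{lemma}

These are proved in Sections~\ref{sec:signs}, \ref{sec:spectral} and \ref{sec:path}, respectively.

\subsection{Putting it Together: Proofs of Theorems \ref{thm:upper} and \ref{thm:fourier}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M=24L^3n$. The tester runs the following steps on fresh copies, and accepts if no step rejects.
\begin{enumerate}
\item Use Fact~\ref{fact:est} to distinguish $\E|S|\le\sqrt n$ from $\E|S|\ge2\sqrt n$. Reject in the second case.
\item Obtain $K$ and $\tau$ from Lemma~\ref{lem:signs}, and put $U=[n]\setminus K$.
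\item Use Fact~\ref{fact:est} to distinguish $\E|S\cap U|^2\le M/2$ from $\E|S\cap U|^2\ge M$. Reject in the second case.
\item Run the spectral test with $U$, $M$ and $\eta=\kappa\eps$.
\item Run the path test with $K$, $\tau$ and $\eta=\kappa\eps/2$.
\end{enumerate}

Suppose $f$ is unate. Then $\TI\le\sqrt n$ and $\nu(U)=0$. If step 2 succeeds, then also $\E|S\cap U|^2\le M/2$ and no edge with direction in $K$ violates $\tau$. So $f$ is accepted with probability at least $0.9$.

Suppose $f$ is $\eps$-far from unate, and fix any outcome of step 2. If $\TI>2\sqrt n$ or $\E|S\cap U|^2>M$, then step 1 or step 3 rejects with probability at least $0.99$. Otherwise Claim~\ref{clm:split} shows that step 4 or step 5 does.

The five steps use $O(\sqrt n)$, $O(nL^6)$, $O(n)$, $O(nL^3/\eps^2)$ and $O(n/\eps^3)$ copies. Comparing $\eps$ with $L^{-3}$ shows that $nL^3/\eps^2\le n/\eps^3+nL^9$, which gives the stated total.
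\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Run step 1, and then run the spectral test with $U=[n]$, $M=2n^{3/2}$ and $\eta=\kappa\eps$. If $\TI\le2\sqrt n$, then $\E|S|^2\le n\TI\le M$, so Lemma~\ref{lem:spectral} applies. A unate function has $\nu([n])=0$. An $\eps$-far function has $\nu([n])\ge\kappa\eps$, by Claim~\ref{clm:split} with $K=\emptyset$. The number of Fourier samples is $O(n^{3/2}/\eps^2)$.
\end{proof}

\section{Learning Signs: Proof of Lemma \ref{lem:signs}}\label{sec:signs}

The procedure below has a fixed budget of copies and is defined for every $f$. For its analysis we assume that $f$ is unate with orientation $\sigma$. Define
\[
G_{ij}=4\,\Prb[i,j\in S]\quad(i\ne j),\qquad G_{ii}=0,\qquad \vol(A)=\sum_{i,j\in A}G_{ij}.
\]
Then $0\le G_{ij}\le4\Inf_i$, and
\begin{equation}\label{eq:vol}
\E|S\cap A|^2=\sum_{i\in A}\Inf_i+\tfrac14\vol(A).
\end{equation}

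\subsection{Measuring in the $Y$ Basis}

The Pauli operator $Y$ acts by $Y\ket b=\mathrm{i}\,b\,\ket{{-b}}$ for $b\in\{\pm1\}$. A \emph{$Y$-sample} is the vector $y\in\{\pm1\}^n$ obtained by measuring $Y$ on every qubit of $\ket{\phi_f}$.

\begin{claim}\label{clm:cov}
For $i\ne j$ we have $\E[y_iy_j]=\sigma_i\sigma_jG_{ij}$.
\end{claim}

\begin{proof}
Let $x^{ij}$ be $x$ with coordinates $i$ and $j$ negated. Since $Y_iY_j\ket x=-x_ix_j\ket{x^{ij}}$, we have
\[
\E[y_iy_j]=-\E_x\big[x_ix_jf(x)f(x^{ij})\big].
\]
Fix the other coordinates, and let $g(a,b)$ be the value of $f$ at $x_i=\sigma_ia$, $x_j=\sigma_jb$. The average over this face is
\[
\sigma_i\sigma_j\cdot\tfrac12\big(g(1,-1)\,g(-1,1)-g(1,1)\,g(-1,-1)\big).
\]
The function $g$ is monotone, so it is a constant, a dictator, AND or OR. The last factor (including the $\frac12$) is $0$ in the first two cases and $1$ in the last two. In all four cases it equals $4(\partial_i\partial_jf)^2$. Finally, $\E(\partial_i\partial_jf)^2=\Prb[i,j\in S]$.
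\end{proof}

\subsection{Halving the Volume}

The next lemma describes one round of the procedure.

\begin{lemma}\label{lem:round}
Let $A\subseteq[n]$, $\alpha>0$ and $1\le\Delta\le n\alpha$ be given, and put $V=16Ln\Delta$. Suppose that $\alpha/8\le\Inf_i\le\alpha$ for all $i\in A$, and that $\vol(A)\le V$. Using $O(nL^4)$ copies, one can assign signs to some of the variables in $A$ so that, with probability at least $1-n^{-3}/1000$, every assigned sign agrees with $\sigma$, and the set $A'$ of unassigned variables has $\vol(A')\le V/2$.
\end{lemma}

\begin{proof}
All vectors and matrices in this proof are indexed by $A$.

\emph{Degrees.} Let $d_i=\sum_{j\in A}G_{ij}$. This is the mean of $4\cdot\one[i\in S]\,(|S\cap A|-1)\in[0,4n]$. Put $\gamma=1/(24L)$. By Fact~\ref{fact:est}, $O(nL^3)$ Fourier samples give estimates with $|\widetilde d_i-d_i|\le\gamma(d_i+1)$ for all $i$, except with probability $n^{-3}/2000$. Condition on this, and set $w_i=(\widetilde d_i+\gamma)/(1-\gamma)+\Delta$. Then
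\[
d_i+\Delta\le w_i\le(1+3\gamma)d_i+2\Delta,
\]
and consequently
\begin{equation}\label{eq:w}
\sum_i(w_i-d_i)\le3\gamma V+2n\Delta=\frac{V}{4L},\qquad\qquad\sum_iw_i\le2V.
\end{equation}
Let $W=\operatorname{diag}(w)$ and $Q=W^{-1}G$. The entries of $Q$ lie in $[0,4\alpha/\Delta]$ and its row sums are at most $1$.

\emph{The estimator.} Let $D=\operatorname{diag}(\sigma)$ and $B=DGD$, so that $\E[yy^{\mathsf T}]=I+B$ by Claim~\ref{clm:cov}. Let $t=CL^2n$ for a large constant $C$. For $k=1,\dots,L$, let $\widehat B_k$ be the average of $yy^{\mathsf T}-I$ over $t$ fresh $Y$-samples. Let $\widetilde v$ be the average of $f(x)\,x_A$ over $t$ fresh labeled examples. Its mean is the vector $v$ with entries $v_i=\widehat f(i)=\sigma_i\Inf_i$. Define
\[
u=(W^{-1}\widehat B_1)(W^{-1}\widehat B_2)\cdots(W^{-1}\widehat B_L)\,\widetilde v.
\]
By independence,
\begin{equation}\label{eq:mean}
\E u_i=\sigma_i\sum_{j\in A}(Q^L)_{ij}\,\Inf_j.
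\end{equation}

\begin{claim}\label{clm:var}
For every $i\in A$ we have $\Var(u_i)\le145L^2n\alpha^2/t$.
\end{claim}

We prove the claim in Section~\ref{sec:var}. For large $C$, Chebyshev's inequality places $u_i$ within $\alpha/40$ of its mean with probability at least $3/4$. Let $u^*$ be the coordinatewise median of $O(L)$ independent repetitions. Except with probability $n^{-3}/2000$, we have $|u_i^*-\E u_i|\le\alpha/40$ for all $i$. The total cost is $O(L\cdot L\cdot t)=O(nL^4)$ copies.

We assign the sign of $u_i^*$ to variable $i$ whenever $|u^*_i|>\alpha/40$. The sum in \eqref{eq:mean} is nonnegative, so every assigned sign equals $\sigma_i$.

\emph{Progress.} If $(Q^L\one)_i\ge1/2$, then $|\E u_i|\ge\alpha/16>2\cdot\alpha/40$, and so $i$ receives a sign. Thus every $i\in A'$ has $1-(Q^L\one)_i>1/2$. Since $G$ is symmetric, $w^{\mathsf T}Q=d^{\mathsf T}\le w^{\mathsf T}$ entrywise. The vector $\one-Q\one$ is nonnegative, so by \eqref{eq:w},
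\[
w^{\mathsf T}(\one-Q^L\one)=\sum_{k=0}^{L-1}w^{\mathsf T}Q^k(\one-Q\one)\le L\sum_i(w_i-d_i)\le V/4.
\]
Hence $\vol(A')\le\sum_{i\in A'}w_i\le V/2$.
\end{proof}

\subsection{The Variance of One Coordinate: Proof of Claim \ref{clm:var}}\label{sec:var}

\begin{proof}
Fix $i$. Define $b_0=e_i$ and $b_k=\widehat B_kW^{-1}b_{k-1}$, so that $u_i=b_L^{\mathsf T}\widetilde v$. Let $\bar b_k$ and $\Gamma_k$ be the mean and covariance matrix of $b_k$. Up to sign, the entries of $\bar b_k$ are the numbers $(Q^k)_{ij}$. For $k\ge1$ each of these is at most the largest entry of $Q$. Therefore
\begin{equation}\label{eq:bbar}
\|\bar b_k\|_1\le1\quad(k\ge0),\qquad\qquad\|\bar b_k\|_2^2\le4\alpha/\Delta\quad(k\ge1).
\end{equation}
The symmetric matrix $W^{-1/2}BW^{-1/2}$ is similar to $Q$, so its norm is at most $1$. Together with $W\succeq\Delta I\succeq I$, this gives
\begin{equation}\label{eq:psd}
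BW^{-1}B\preceq W,\qquad\qquad\E[yy^{\mathsf T}]=I+B\preceq2W.
\end{equation}
Conditioning on $b_{k-1}$, the law of total covariance gives
\begin{equation}\label{eq:rec}
\Gamma_k\preceq BW^{-1}\Gamma_{k-1}W^{-1}B+\frac1t\,\E\big[(y^{\mathsf T}W^{-1}b_{k-1})^2\,yy^{\mathsf T}\big],
\end{equation}
where $y$ is a $Y$-sample independent of $b_{k-1}$. We use this recursion twice. Below we only need $t\ge4Ln$.

\emph{The covariance is small in every direction.} We show by induction that $\Gamma_k\preceq\rho_kW$ for $k\le L$, where $\rho_k=4k/(t\Delta^2)$. We have $\Gamma_0=0$. For any fixed $y\in\{\pm1\}^A$, the induction hypothesis and \eqref{eq:bbar} give
\[
\E_{b_{k-1}}(y^{\mathsf T}W^{-1}b_{k-1})^2\le(y^{\mathsf T}W^{-1}\bar b_{k-1})^2+\rho_{k-1}\,y^{\mathsf T}W^{-1}y\le\frac1{\Delta^2}+\frac{\rho_{k-1}n}{\Delta}\le\frac2{\Delta^2}.
\]
By \eqref{eq:psd} and \eqref{eq:rec}, it follows that $\Gamma_k\preceq\rho_{k-1}W+\frac{4}{t\Delta^2}W=\rho_kW$.

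\emph{The length of $b_k$ decays.} Let $\beta_k=\E\|b_k\|_2^2=\|\bar b_k\|_2^2+\tr\Gamma_k$. The first term of \eqref{eq:rec} has trace at most
\[
\rho_L\tr(BW^{-1}B)=\rho_L\sum_{j,l}\frac{G_{jl}^2}{w_l}\le4\alpha\rho_L\sum_l\frac{d_l}{w_l}\le4\alpha\rho_Ln\le\frac{4\alpha}\Delta.
\]
Since $\|y\|_2^2\le n$, the second term has trace at most
\[
\frac nt\,\E(y^{\mathsf T}W^{-1}b_{k-1})^2\le\frac{2n}t\,\E\big[b_{k-1}^{\mathsf T}W^{-1}b_{k-1}\big]\le\frac{\beta_{k-1}}2,
\]
where the first inequality is by \eqref{eq:psd}. With \eqref{eq:bbar} we obtain $\beta_k\le8\alpha/\Delta+\beta_{k-1}/2$. As $\beta_0=1$ and $2^{-L}\le1/n\le\alpha/\Delta$, we conclude that $\beta_L\le17\alpha/\Delta$.

\emph{Conclusion.} The vector $\widetilde v$ is independent of $b_L$, and $\Cov(\widetilde v)\preceq\frac1t\E[x_Ax_A^{\mathsf T}]=I/t$. Also $v^{\mathsf T}Wv\le2V\alpha^2=32Ln\Delta\alpha^2$ by \eqref{eq:w}. Therefore
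\[
\Var(u_i)\le v^{\mathsf T}\Gamma_Lv+\frac{\beta_L}t\le\frac{128L^2n\alpha^2}{t\Delta}+\frac{17\alpha}{t\Delta}\le\frac{145L^2n\alpha^2}t,
\]
where the last step uses $1\le\Delta\le n\alpha$.
\end{proof}

\subsection{The Full Procedure}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Using $O(nL)$ Fourier samples and Fact~\ref{fact:est}, find estimates $\widetilde I_i\in[0,1]$ with $|\widetilde I_i-\Inf_i|\le(\Inf_i+1/n)/10$ for all $i$, except with probability $1/1000$. Put $A_0=\{i:\widetilde I_i\le1/n\}$, and for $b=1,\dots,L$ put
\[
A_b=\{i:2^{b-1}/n<\widetilde I_i\le2^b/n\},\qquad\alpha_b=2^{b+1}/n.
\]
Variables in $A_0$ have influence at most $2/n$, so $\E|S\cap A_0|^2\le n\sum_{i\in A_0}\Inf_i\le2n$. For $b\ge1$, variables in $A_b$ have influence in $[\alpha_b/8,\alpha_b]$.

For each $b\ge1$, apply Lemma~\ref{lem:round} with $\alpha=\alpha_b$ and $\Delta=2^{b+1},2^b,\dots,1$ in turn, each time to the variables of $A_b$ that are still unassigned. The volume hypothesis holds in the first round because $\vol(A_b)\le4\alpha_bn^2\le16Ln\cdot2^{b+1}$. In each later round it is the conclusion of the round before. The final set $U_b\subseteq A_b$ has $\vol(U_b)\le8Ln$, and so $\E|S\cap U_b|^2\le3Ln$ by \eqref{eq:vol}.

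Let $K$ be the set of assigned variables and $\tau$ their signs. Then $U=A_0\cup U_1\cup\dots\cup U_L$, and the triangle inequality in $L^2$ gives
\[
\E|S\cap U|^2\le(L+1)^2\cdot3Ln\le12L^3n.
\]
There are at most $L(L+2)\le n^3$ rounds. So the procedure uses $O(nL^6)$ copies and fails with probability less than $0.01$.
\end{proof}

\section{The Spectral Test: Proof of Lemma \ref{lem:spectral}}\label{sec:spectral}

\begin{proof}
Let $a=\eta/(2n)$. By Fact~\ref{fact:est}, $O(nL/\eta)$ Fourier samples estimate every $\Inf_i$ to within $(\Inf_i+a)/10$, except with probability $1/200$. From these estimates we obtain weights with
\[
\frac1{2(\Inf_i+a)}\le\lambda_i\le\frac2{\Inf_i+a}.
\]
Condition on them, and note that $\lambda_i|\widehat f(i)|\le\lambda_i\Inf_i\le2$. Consider
\[
Z=\sum_{i\in U}\lambda_i\big(\Inf_i^2-\widehat f(i)^2\big)=\sum_{i\in U}4\lambda_iI_i^+I_i^-.
\]
If $\nu(U)=0$, then $Z=0$. Suppose instead that $\nu(U)\ge\eta$. Variables with $\Inf_i<a$ contribute at most $\eta/2$ to $\nu(U)$. Every other variable has $4\lambda_iI_i^+I_i^-\ge2\lambda_i\Inf_i\,\nu_i\ge\nu_i/2$. Hence $Z\ge\eta/4$.

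Take three independent batches of $t=\lceil CM/\eta^2\rceil$ Fourier samples. Let $p_i$ and $q_i$ be the frequencies of the event $i\in S$ in the first two batches, and let $r_i$ be the frequency of the event $S=\{i\}$ in the third. Then $\widehat Z=\sum_{i\in U}\lambda_i(p_iq_i-r_i)$ has mean $Z$. We reject if $\widehat Z>\eta/8$.

Write $p_i=\Inf_i+\xi_i$ and $q_i=\Inf_i+\xi'_i$. Up to a constant, $\widehat Z$ is the sum of the four uncorrelated terms
\[
\sum_{i\in U}\lambda_i\Inf_i\,\xi_i,\qquad\sum_{i\in U}\lambda_i\Inf_i\,\xi'_i,\qquad\sum_{i\in U}\lambda_i\xi_i\xi'_i,\qquad-\sum_{i\in U}\lambda_ir_i.
\]
Each of the first two has variance at most $\frac4t\E|S\cap U|^2\le4M/t$. Let $c_{ij}$ be the covariance of the indicators of $i\in S$ and $j\in S$, so that $c_{ij}^2\le\Inf_i\Inf_j$. The third term has variance
\[
t^{-2}\sum_{i,j\in U}\lambda_i\lambda_jc_{ij}^2\le4n^2/t^2.
\]
The events $S=\{i\}$ are disjoint, so the fourth has variance at most $\frac1t\sum_i\lambda_i^2\widehat f(i)^2\le4n/t$. Since $M\ge n$, we get $\Var(\widehat Z)=O(\eta^2/C)$. For large $C$, Chebyshev's inequality gives $|\widehat Z-Z|<\eta/8$ except with probability $1/200$.
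\end{proof}

\section{The Path Test: Proof of Lemma \ref{lem:path}}\label{sec:path}

After negating variables we may assume that $\tau_i=1$ for all $i\in K$. For $0<\delta\le1/(4\sqrt n)$, draw a pair $(x,x')$ as follows. Each $i\in K$ is \emph{active} independently with probability $\delta$, in which case $(x_i,x_i')=(-1,1)$. In every other coordinate, $x_i=x_i'$ is a uniform sign. Let
\[
p_\delta=\Prb[f(x)=1\text{ and }f(x')=-1].
\]
If $\mathcal E$ is empty, then $p_\delta=0$. We show that $p_\delta$ can be estimated with small variance, and that it is large for some $\delta$ when $\mathcal E$ is robust. The second part follows the persistence argument of \cite{KMS18}.

\subsection{Estimating the Probability of a Violation}

\begin{claim}\label{clm:obs}
From one phase state and one labeled example, one can generate a random variable with mean $p_\delta$ and variance at most $p_\delta+\delta\sqrt n$.
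\end{claim}

\begin{proof}
We have $4p_\delta=\mu-\lambda$, where $\mu=1-\E[f(x)f(x')]$ and $\lambda=\E f(x')-\E f(x)$.

The points $x'$ and $x$ have densities $h^+$ and $h^-$ with respect to the uniform distribution, where $h^\pm(z)=\prod_{i\in K}(1\pm\delta z_i)$. For a labeled example $(z,f(z))$, the variable $X_1=f(z)(h^+(z)-h^-(z))$ has mean $\lambda$, and
\[
\E X_1^2=2(1+\delta^2)^{|K|}-2(1-\delta^2)^{|K|}\le6\delta^2n.
\]
In particular $\mu\le4p_\delta+\sqrt6\,\delta\sqrt n$.

Let $T$ be the matrix whose entry at $(z,z')$ is $2^n\,\Prb[x=z,\,x'=z']$, so that $\langle\phi_f|T|\phi_f\rangle=1-\mu$. It is a tensor product of identities and of $|K|$ copies of $\left(\begin{smallmatrix}1-\delta&2\delta\\0&1-\delta\end{smallmatrix}\right)$. The latter matrix has norm $\sqrt{(1-\delta)^2+\delta^2}+\delta\le1+\delta^2$, and so $\|T\|^2\le1+4\delta^2n$. Hence
\[
\|(I-T)\phi_f\|^2=2\mu-1+\|T\phi_f\|^2\le2\mu+4\delta^2n,
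\]
and the same holds for $T^{\mathsf T}$. Let $X_2$ be the outcome of measuring the observable $I-(T+T^{\mathsf T})/2$ on $\ket{\phi_f}$. It has mean $\mu$, and by the triangle inequality $\E X_2^2\le2\mu+4\delta^2n$.

The variable $(X_2-X_1)/4$ has mean $p_\delta$ and variance at most $(2\mu+10\delta^2n)/16\le p_\delta+\delta\sqrt n$.
\end{proof}

\subsection{Stable Points}

The \emph{upward walk} from $z$ gives each $i\in K$ with $z_i=-1$ an independent uniform time in $[0,1]$, and flips that coordinate at that time. The \emph{downward walk} does the same to the coordinates $i\in K$ with $z_i=1$. Call $z$ \emph{$r$-stable} if, for each of the two walks, $f$ stays constant during $[0,r]$ with probability at least $1/2$. An $r$-stable point is $r'$-stable for all $r'\le r$, and every point is $\frac1{2n}$-stable.

\begin{claim}\label{clm:stable}
If $\TI\le2\sqrt n$ and $r\le1/(2\sqrt n)$, then at most a $16r\sqrt n$ fraction of the points are not $r$-stable.
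\end{claim}

\begin{proof}
Run the upward walk $z(\cdot)$ from a uniform point. At time $s$ the coordinates are independent, and those in $K$ have mean $s$. Call the walk \emph{good} if $\sum_{j\in K}z_j(r)\le1/r$. This sum has mean at most $rn\le1/(4r)$ and variance at most $n$. By Chebyshev's inequality the walk is good except with probability $\frac{16}9r^2n\le r\sqrt n$.

The time at which a given $i\in K$ flips has density $1/2$. If it flips at time $s\le r$, then the other coordinates have density $\prod_{j\in K\setminus\{i\}}(1+sz_j)$ with respect to the uniform distribution. On every configuration that a good walk can be in at that moment, $\sum_{j\in K\setminus\{i\}}z_j\le1/r$, and so this density is at most $e$. Thus the probability that the walk is good and $f$ changes during $[0,r]$ is at most $\frac e2r\TI\le er\sqrt n$.

In total $f$ changes with probability at most $4r\sqrt n$. The downward walk is symmetric. Apply Markov's inequality to each walk and add the two bounds.
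\end{proof}

Let $m(r)$ be $2^{-n}$ times the number of edges in $\mathcal E$ with both endpoints $r$-stable.

\begin{claim}\label{clm:signal}
We have $p_\delta\ge\delta\,m(2\delta)/4$.
\end{claim}

\begin{proof}
Give each active coordinate a uniform time in $[0,1]$ at which it flips. This defines a path from $x$ to $x'$. For $e\in\mathcal E$, let $F_e$ be the event that the path uses $e$ and that $f$ changes on no other edge of the path. These events are disjoint, and each implies $f(x)=1$ and $f(x')=-1$. So it suffices to show $\Prb[F_e]\ge\delta2^{-n}/4$ when both endpoints of $e$ are $2\delta$-stable.

Let $e$ have direction $i$, lower endpoint $z^-$ and upper endpoint $z^+$. The time $\theta$ at which the path crosses $e$ has density
\[
\delta\,2^{-(n-1)}\prod_{j\in K\setminus\{i\}}(1+sz^-_j),\qquad s=(2\theta-1)\delta.
\]
The geometric mean of the products at $s$ and at $-s$ is at least $(1-\delta^2)^{n/2}\ge1/2$. Hence the path uses $e$ with probability at least $\delta2^{-n}$.

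Condition on crossing $e$ at time $\theta$. Each $j\in K$ with $z^-_j=1$ was flipped earlier with probability $\delta\theta/(\frac{1-\delta}2+\delta\theta)\le2\delta$, independently, and these flips occurred in a uniformly random order. So the earlier part of the path, read backwards, is distributed as the downward walk from $z^-$ stopped at a time at most $2\delta$. In the same way, the later part is an upward walk from $z^+$ stopped at a time at most $2\delta$. The two parts involve disjoint sets of coordinates and are independent. By stability, $f$ is constant on both with probability at least $1/4$.
\end{proof}

\subsection{Choosing the Scale}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $r_j=\eta2^{-j}/(2\sqrt n)$ and $\delta_j=r_j/2$. Let $J\ge0$ be least with $r_J\le1/(2n)$, so that $2^J\le2\sqrt n$. With $c_0=10^{-4}$, define
\[
\theta_j=\tfrac14c_0\,\delta_j\,\eta\,2^{2j/3}=\frac{c_0\eta^22^{-j/3}}{16\sqrt n},\qquad t_j=\left\lceil\frac{C2^{-j/6}n}{\eta^3}\right\rceil.
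\]
For each $j=0,\dots,J$, average $t_j$ independent samples from Claim~\ref{clm:obs} with $\delta=\delta_j$. Reject if some average exceeds $\theta_j/2$. This uses $O(n/\eta^3)$ copies.

If $\mathcal E$ is empty, then by Chebyshev's inequality scale $j$ rejects with probability at most
\[
4\delta_j\sqrt n/(t_j\theta_j^2)=O(2^{-j/6}/C).
\]
For large $C$ these probabilities sum to at most $0.01$.

Now suppose that $\mathcal E$ is $\eta$-robust and $\TI\le2\sqrt n$. The \emph{level} of a point is the least $j\le J$ for which it is $r_j$-stable. For $j\ge1$, Claim~\ref{clm:stable} shows that at most a $16\eta2^{-j}$ fraction of the points have level $j$. Assign each edge of $\mathcal E$ to an endpoint of largest level. An edge assigned to a point of level $j$ has both endpoints $r_j$-stable. Using $\sqrt{\deg}\le\deg$ on level $0$ and Cauchy--Schwarz on the other levels,
\[
\eta\le\E\sqrt{\deg}\le m(r_0)+\sum_{j=1}^J\sqrt{16\eta2^{-j}\,m(r_j)}.
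\]
If $m(r_j)<c_0\eta2^{2j/3}$ for every $j$, then the right side is at most $c_0\eta+4\sqrt{c_0}\,\eta\sum_{j\ge1}2^{-j/6}<\eta$, a contradiction. By Claim~\ref{clm:signal}, some $j$ therefore has $p_{\delta_j}\ge\theta_j$. That scale fails to reject with probability at most
\[
\frac{4(p_{\delta_j}+\delta_j\sqrt n)}{t_j\,p_{\delta_j}^2}\le\frac4{t_j\theta_j}+\frac{4\delta_j\sqrt n}{t_j\theta_j^2}=O(1/C),
\]
since $t_j\theta_j=\Omega(C2^{-j/2}\sqrt n/\eta)=\Omega(C)$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section $n$ is large. We build two distributions with parameters $p\in(0,1]$ and an integer $1\le k\le\sqrt n$, which are chosen in Section~\ref{sec:params}.

\subsection{The Distributions $\Dyes$ and $\Dno$}

Let $|x|$ be the number of coordinates equal to $1$. Put $h=\lfloor n/2\rfloor$ and $w=\lfloor n/(8k)\rfloor$. The \emph{band} is the set of $x$ with $h\le|x|\le h+k$. It has measure at most $2k/\sqrt n$, it contains $\Omega(k\sqrt n\,2^n)$ edges, and its points satisfy $|\sum_ix_i|\le2k$.

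A \emph{term} is a set of $w$ coordinates, and $x$ \emph{satisfies} it if $x_i=1$ on all of them. Given terms $T_1,\dots,T_N$, the \emph{cell} $U_j$ consists of the points of the band that satisfy $T_j$ and no other term. The cells are disjoint, and the measure $\mu_j$ of $U_j$ is at most $2^{-w}$.

\begin{claim}\label{clm:cells}
There is a choice of terms for which at least $c_1k\sqrt n\,2^n$ edges have both endpoints in the same cell, where $c_1>0$ is an absolute constant.
\end{claim}

\begin{proof}
A point with $|x|=l$ satisfies a uniformly random term with probability $q_l=\binom lw/\binom nw$. For $l\ge h$ we have $q_l/q_{l+1}=1-w/(l+1)\ge1-2w/n$. Hence $q_h/q_{h+k}\ge1-2wk/n\ge3/4$.

Choose $N=\lfloor1/q_{h+k}\rfloor$ terms independently. An edge of the band lies in $U_j$ if its lower endpoint satisfies $T_j$ and its upper endpoint satisfies no other term. So it lies in some cell with probability at least
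\[
Nq_h(1-q_{h+k})^{N-1}\ge\tfrac34\cdot\tfrac12\cdot\tfrac1e>\tfrac18.
\]
Some choice of terms achieves this fraction.
\end{proof}

Fix these terms. Given functions $g_1,\dots,g_N$, let $f$ equal $-1$ below the band and $1$ above it. Inside the band, let
\[
f(x)=\begin{cases}-1&\text{if $x$ satisfies no term,}\\ g_j(x)&\text{if $x\in U_j$,}\\ 1&\text{if $x$ satisfies at least two terms.}\end{cases}
\]
The $g_j$ are independent. With probability $1-p$, the function $g_j$ is a uniformly random constant. Otherwise we pick a uniform $s_j\in[n]$. In $\Dyes$ we set $g_j(x)=x_{s_j}$, and in $\Dno$ we set $g_j(x)=\pm x_{s_j}$ with a uniform sign.

The set of satisfied terms can only grow as $x$ increases, so every function in the support of $\Dyes$ is monotone. The remaining two properties are as follows.

\begin{lemma}\label{lem:far}
There is an absolute constant $C_1$ such that if $c_1pk/\sqrt n\ge C_1n2^{-w}$, then with probability at least $0.99$ a function drawn from $\Dno$ is $c_1pk/(4\sqrt n)$-far from unate.
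\end{lemma}

\begin{lemma}\label{lem:close}
Suppose a measurement on $t$ copies accepts with probability at least $2/3$ under $\Dyes$ and at most $0.35$ under $\Dno$. Then $t=\Omega\big(\min\{n^{5/2}/(p^2k^3),\,2^{w/2}\}\big)$.
\end{lemma}

\subsection{The No-Instances are Far from Unate: Proof of Lemma \ref{lem:far}}

\begin{proof}
Let $e_{j,s}\le2^{-w}$ be $2^{-n}$ times the number of edges in direction $s$ inside $U_j$. Let $A_s^\pm$ be the sum of $e_{j,s}$ over those $j$ with $g_j(x)=\pm x_s$. For any orientation $\sigma$, the edges counted by $A_s^{-\sigma_s}$ violate $\sigma_s$. All of these edges, over all $s$, are pairwise disjoint, since each cell contributes edges in only one direction. So the distance from $f$ to unateness is at least
\[
\sum_s\min\{A_s^+,A_s^-\}=\frac{X-R}2,\qquad X=\sum_s(A_s^++A_s^-),\qquad R=\sum_s|A_s^+-A_s^-|.
\]
By Claim~\ref{clm:cells}, $\Lambda:=\E X=\frac pn\sum_{j,s}e_{j,s}\ge c_1pk/\sqrt n$. By independence of the cells, both $\Var X$ and $\sum_s\E(A_s^+-A_s^-)^2$ are at most $\frac pn\sum_{j,s}e_{j,s}^2\le2^{-w}\Lambda$. In particular $\E R\le\sqrt{n2^{-w}\Lambda}$.

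If $\Lambda\ge C_1n2^{-w}$ with $C_1$ large, then Chebyshev's and Markov's inequalities give $X\ge3\Lambda/4$ and $R\le\Lambda/4$ with probability at least $0.99$. The distance is then at least $\Lambda/4$.
\end{proof}

\subsection{The Two Ensembles are Close: Proof of Lemma \ref{lem:close}}

\begin{proof}
All vectors here are real. Let $H_j$ be the span of $\{\ket x\ket-:x\in U_j\}$, and let $H_0$ be the orthogonal complement of all the $H_j$. Then $\psi_f=v_0+\sum_{j\ge1}v_j$, where $v_0\in H_0$ is fixed and the vectors
\[
v_j=2^{-(n+1)/2}\sum_{x\in U_j}g_j(x)\ket x\ket-\ \in H_j
\]
are independent, with $\|v_j\|^2=\mu_j/2$. The matrix $\E[v_jv_j^{\mathsf T}]$ is the same under both distributions. The mean of $v_j$ is $0$ under $\Dno$. Under $\Dyes$ we have $\E g_j(x)=\frac pn\sum_ix_i$, so the means $m_j$ satisfy
\begin{equation}\label{eq:means}
\sum_j\|m_j\|^2\le\frac{k}{\sqrt n}\Big(\frac{2pk}n\Big)^2=\frac{4p^2k^3}{n^{5/2}}.
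\end{equation}

\emph{Poissonization.} For a vector $u$, let
\[
\mathsf e(u)=e^{-\|u\|^2/2}\bigoplus_{l\ge0}u^{\otimes l}/\sqrt{l!}
\]
be the associated coherent state. These unit vectors satisfy $\langle\mathsf e(u),\mathsf e(u')\rangle=e^{-\|u-u'\|^2/2}$. So for $\lambda=100t$ there is a fixed isometry which identifies $\mathsf e(\sqrt\lambda\,\psi_f)$ with $\bigotimes_{j\ge0}\mathsf e(\sqrt\lambda\,v_j)$.

Measuring $l$ on $\mathsf e(\sqrt\lambda\,\psi_f)$ leaves a $\mathrm{Poisson}(\lambda)$ number of copies of $\psi_f$. This number is at least $t$ with probability at least $0.98$. Run the given measurement when it is, and reject otherwise. This shows that the averages of the state $\mathsf e(\sqrt\lambda\,\psi_f)$ over $\Dyes$ and over $\Dno$ have trace distance at least $0.3$. By independence, each average is a tensor product over $j$.

\emph{One cell.} Fix $j\ge1$. Put $u=\sqrt\lambda\,v_j$ and $a=\|u\|$, which is not random. Under either distribution, let $\Omega$ be the probability space of $g_j$, and let $\bar u$ and $\Gamma$ be the mean and covariance of $u$. The random vector $\mathsf e(u)$, viewed as an element of the tensor product with $L^2(\Omega)$, is a purification of the $j$th factor. It equals
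\[
e^{-a^2/2}\big(\mathrm{vac}\otimes1+\bar u\otimes1+(u-\bar u)\big)+\zeta,
\]
where $\mathrm{vac}$ is the unit vector with $l=0$, and $\zeta$ collects the terms with $l\ge2$. We have $\|\zeta\|^2\le a^4/2$.

The vector $u-\bar u$ lies in $H_j\otimes1^\perp$ and has reduced operator $\Gamma$. By the Schmidt decomposition, there is an isometry on $L^2(\Omega)$ which sends $1$ to a fixed unit vector and sends $u-\bar u$ to $\sum_i\sqrt\Gamma\,e_i\otimes e_i$. Here $(e_i)$ is a fixed orthonormal basis of $H_j$, and the second copy of $H_j$ is orthogonal to the image of $1$. Applying such an isometry for each distribution gives purifications $\Psi_{\mathrm{yes}}$ and $\Psi_{\mathrm{no}}$ in a common space, with
\[
\|\Psi_{\mathrm{yes}}-\Psi_{\mathrm{no}}\|\le\Big(\lambda\|m_j\|^2+\big\|\sqrt{\Gamma_{\mathrm{no}}}-\sqrt{\Gamma_{\mathrm{yes}}}\big\|_F^2\Big)^{1/2}+\sqrt2\,a^2.
\]
The second moments agree, so $\Gamma_{\mathrm{no}}-\Gamma_{\mathrm{yes}}=\lambda m_jm_j^{\mathsf T}\succeq0$. Since the square root is operator monotone, $\tr(\sqrt{\Gamma_{\mathrm{no}}}\sqrt{\Gamma_{\mathrm{yes}}})\ge\tr\Gamma_{\mathrm{yes}}$. The squared Frobenius norm above is therefore at most $\tr\Gamma_{\mathrm{no}}-\tr\Gamma_{\mathrm{yes}}=\lambda\|m_j\|^2$. It follows that
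\[
\langle\Psi_{\mathrm{yes}},\Psi_{\mathrm{no}}\rangle=1-\tfrac12\|\Psi_{\mathrm{yes}}-\Psi_{\mathrm{no}}\|^2\ge1-2\lambda\|m_j\|^2-2\lambda^2\mu_j^2.
\]

\emph{All cells.} Let $\xi=8\lambda p^2k^3/n^{5/2}+2\lambda^22^{-w}$, and suppose $\xi<1$. By \eqref{eq:means} and $\sum_j\mu_j^2\le2^{-w}$, the product purifications have inner product at least $1-\xi$. The two averaged states then have trace distance at most $\sqrt{2\xi}$. Thus $\xi\ge0.045$ in every case, and the lemma follows.
\end{proof}

\subsection{Choosing the Parameters: Proof of Theorem \ref{thm:lower}}\label{sec:params}

\begin{proof}
Let $b=4\eps\sqrt n/c_1$. If $b\ge1$, take $k=\lceil b\rceil$ and $p=1$; here $k\le\sqrt n$ when $\eps\le c$ and $c$ is small enough. If $b<1$, take $k=1$ and $p=b$. In both cases $c_1pk/(4\sqrt n)\ge\eps$.

In the first case $w\ge\sqrt n/9$ and $\eps=\Omega(n^{-1/2})$. In the second case $w=\lfloor n/8\rfloor$ and $\eps\ge2^{-n/40}$. For large $n$, each case gives $4\eps\ge C_1n2^{-w}$ and $2^{w/2}\ge n^{5/2}/(p^2k^3)$.

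By Lemma~\ref{lem:far}, a tester accepts with probability at most $1/3+0.01$ under $\Dno$. It accepts with probability at least $2/3$ under $\Dyes$. Lemma~\ref{lem:close} now gives $t=\Omega(n^{5/2}/(p^2k^3))$. This is $\Omega(n/\eps^3)$ in the first case and $\Omega(n^{3/2}/\eps^2)$ in the second.
\end{proof}

\end{document}
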